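\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\gw}[1]{\left\langle #1\right\rangle}
\newcommand{\Wel}{\operatorname{Wel}^{\A^1}}
\newcommand{\mult}{\operatorname{mult}^{\A^1}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
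\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\rk}{rk}

\title{Quadratically enriched plane curve counting via critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the correspondence theorem of Jaramillo Puentes, Markwig, Pauli and R\"ohrle. It computes tropically the quadratically enriched count of rational curves in a toric del Pezzo surface through rational points and conjugate pairs of points. The proof never locates a node. Instead, a resultant identity expresses the quadratic weight of a curve as a product over the critical points of one coordinate function. If the tropicalization is floor decomposed, there are exactly two such points on each bounded elevator, and explicit coordinates reduce the count to the extraction of roots. No earlier correspondence theorem is used.
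\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The number of complex rational plane curves of degree $d$ through $3d-1$ general points does not depend on the points. The number of real ones does, but Welschinger \cite{Wel} found signs which make the real count invariant. Levine \cite{Lev} and Kass--Levine--Solomon--Wickelgren \cite{KLSW1,KLSW2} extended both counts to perfect fields $k$ of characteristic other than $2$ and $3$. They weigh each curve by a quadratic form which records the fields of definition of the branches at its nodes. The total is an element of the Grothendieck--Witt ring $\GW(k)$, and it depends on the points only through their residue fields.

Jaramillo Puentes, Markwig, Pauli and R\"ohrle \cite{JMPR} showed that this invariant is a weighted count of tropical curves when the residue fields have degree at most two. The purpose of this paper is to give a simpler proof of their theorem.

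\subsection{Results}

\begin{setting}\label{setting}
Let $\Delta$ be a lattice polygon defining a smooth toric del Pezzo surface $S$. As in \cite{JMPR}, we choose coordinates $x,y$ on the torus in which the primitive outer normals of $\Delta$ are among $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. Let $k$ be a perfect field whose characteristic is zero, or exceeds both $3$ and the diameter of $\Delta$. Write $n=\#(\partial\Delta\cap\ZZ^2)-1=r+2s$, and let $d_1,\dots,d_s\in k$ be non-squares. We denote the height of $\Delta$ by $\ell$ and its width by $w$.
\end{setting}

Let $N^{\A^1}_\Delta(r,(d_1,\dots,d_s))$ be the quadratically enriched count of rational curves of class $\Delta$ through $r$ rational points and $s$ points with residue fields $k(\sqrt{d_i})$.

\begin{theorem}[Main Theorem, {\cite[Theorem 1.2]{JMPR}}]\label{thm:main}
In Setting~\ref{setting},
\[
N^{\A^1}_\Delta(r,(d_1,\dots,d_s))=\sum_\Gamma\mult(\Gamma)\quad\text{in }\GW(k).
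\]
The sum is over the rational tropical curves of degree $\Delta$ through a vertically stretched configuration of $r$ simple and $s$ double points, and $\mult$ is the multiplicity of \cite{JMPR}, recalled in Definition~\ref{def:mult}.
\end{theorem}

We also obtain the finer statement that $\mult(\Gamma)$ is the contribution of the curves which tropicalize to $\Gamma$, see Theorem~\ref{thm:correspondence}. The proof has four steps.
\begin{enumerate}
\item A pigeonhole argument shows that all tropical curves through the points are floor decomposed (Section~\ref{sec:tropical}).
\item By the symmetry of the resultant, the quadratic weight of a curve $z\mapsto(x(z),y(z))$ is the product of the values of $y'$ at the critical points of $x$, up to a discriminant coming from the toric boundary (Section~\ref{sec:weight}).
\item The curves with a given floor decomposed tropicalization have a closed parametrization, with a gluing parameter $q_e$ for each bounded elevator $e$. The point conditions become a triangular system, and an elevator of weight $m$ contributes $(-q_e)^{m-1}$ to the quadratic weight (Section~\ref{sec:lifts}).
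\item The resulting trace forms are computed in explicit bases and multiplied together (Sections~\ref{sec:elevators} and~\ref{sec:correspondence}).
\end{enumerate}
The only substantial result we quote is that the left hand side is well defined and compatible with field extension (Theorem~\ref{thm:KLSW}). Beyond this we use standard facts on resultants, valued fields and quadratic forms. No lemma of \cite{JMPR} is used.

\subsection{Earlier work on correspondence theorems}

Mikhalkin \cite{Mik} proved the correspondence theorem for complex curves, and for real curves through real points. Shustin \cite{Shu} allowed pairs of complex conjugate points, which tropicalize to double points. Jaramillo Puentes and Pauli \cite{JP} treated the quadratically enriched count for rational points, and \cite{JMPR} combines these two extensions. Brugall\'e, Rau and Wickelgren \cite{BRW} have since determined the invariants for arbitrary residue fields. Their argument takes Theorem~\ref{thm:main} as an input, and we know of no proof of that theorem other than the original one.

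The proof in \cite{JMPR} degenerates the surface and builds each curve from local pieces, deformation patterns and refined point conditions, using the gluing theory behind the earlier correspondence theorems. It distinguishes ten vertex types, finds the nodes of the local pieces and evaluates Hessians there. It then computes trace forms of rank $m^2$ according to the residue of $m$ modulo $4$, and handles twin trees by induction. Steps (2) and (3) replace the gluing theory, the case analysis and all computations with nodes. Twin trees enter only through the automorphism group of the tropical curve.

Several ingredients come from elsewhere. Floor decompositions are due to Brugall\'e and Mikhalkin \cite{BM}. Lifting rational tropical curves in explicit coordinates is the method of Tyomkin \cite{Tyo}; Blomme \cite{Blo} uses it, with Hensel's lemma, for real curves through conjugate boundary points. The divided differences of Section~\ref{sec:weight} are those of Abhyankar's Taylor resultant, see \cite{GRY,BD}. The link between the discriminant of the double point locus and cuspidal curves underlies the orientation in \cite{KLSW2}, and Proposition~\ref{prop:reciprocity} may be seen as an explicit form of it. In Section~\ref{sec:elevators} we use Rost's norm of quadratic forms, see \cite{Bac}. The other trace computations in that section already appear in \cite{JMPR}, and we include their short proofs.

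\section{Preliminaries}

\subsection{The Grothendieck--Witt ring}

We write $\gw{a_1,\dots,a_m}$ for a diagonal form and $h=\gw{1,-1}$. Recall that $\phi\cdot h=\rk(\phi)h$, that $\gw{1,1}=\gw{2,2}$, and that an element of $\GW$ of a field is determined by its rank and its class modulo $h$.

A finite \'etale algebra over a perfect field $F$ is the algebra of equivariant $\overline F$-valued functions on a finite $\Gal(\overline F/F)$-set $Z$. For a unit $\omega$ of this algebra, let $\Tr_Z\gw{\omega}\in\GW(F)$ be the class of the form $(a,b)\mapsto\tr(\omega ab)$. It is multiplicative for products of Galois sets and commutes with field extension. For example, $Z=\{\pm\sqrt d\}$ gives $\Tr_Z\gw1=\gw{2,2d}$.

Let $Z\to Z'$ be equivariant and $\phi\in\GW(F)$. Suppose that for every $z\in Z'$ the trace of $\gw\omega$ over the fibre of $z$ is the image of $\phi$ in $\GW(F(z))$. Then transitivity of the trace gives
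\begin{equation}\label{eq:fibres}
\Tr_Z\gw\omega=\phi\cdot\Tr_{Z'}\gw1 .
\end{equation}

\subsection{The $\GW(k)$-valued count of rational curves}\label{sec:count}

Let $u$ be the normalization of a nodal rational curve in $S$ with field of definition $\kappa(u)$. If the branches at a node $p$ are defined over $\kappa(p)(\sqrt{D_p})$, the \emph{quadratic weight} of $u$ is
\[
\Wel(u)=\Big\langle\prod_{\text{nodes }p}N_{\kappa(p)/\kappa(u)}(D_p)\Big\rangle\in\GW(\kappa(u)).
\]

\begin{theorem}[\cite{KLSW1,KLSW2}; for base change see \cite{BW} and {\cite[Section 5]{BRW}}]\label{thm:KLSW}
Let $K\supset k$ be a perfect field in which the $d_i$ are non-squares. Among the configurations $\cP\subset S_K$ of $r$ rational points and $s$ points with residue fields $K(\sqrt{d_i})$, there is a dense Zariski open set with the following properties. Up to reparametrization, finitely many maps $u\colon\PP^1_{\Kb}\to S_{\Kb}$ of class $\Delta$ pass through $\cP$. Each is the normalization of a nodal curve. The sum of $\Tr_{\kappa(u)/K}\Wel(u)$ over their Galois orbits is the image of $N^{\A^1}_\Delta(r,(d_1,\dots,d_s))$ in $\GW(K)$.
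\end{theorem}

The results cited here do not depend on \cite{JMPR}.

We call the zeros and poles of $x$ and $y$ on $\PP^1$ the \emph{boundary points} of $u=(x,y)$. We shrink the open set so that every $u$ meets the toric boundary transversally in $n+1$ distinct points and has no node on $\cP$. This is possible by a dimension count. A curve with $j$ boundary points is determined by their positions, the orders of $x$ and $y$ there, and two scalars, so it moves in dimension at most $j-1$. Passing through $n$ general points forces $j\ge n+1$, and $n+1$ is the intersection number with the boundary. Two boundary points on the same toric divisor have the same image only if the monomial coordinate of that divisor takes the same value at both, and moving one of them destroys this. Finally, prescribing a node imposes two conditions rather than one.

\subsection{Puiseux series and tropicalization}\label{sec:puiseux}

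From now on $K=k\{\!\{t\}\!\}$ is the field of Puiseux series. It is perfect and Henselian, and we normalize the absolute value of $\Kb$ by $\log|t|=-1$. Every $a\in\Kb^\times$ has a leading term $\lc(a)\,t^{-\log|a|}$ with $\lc(a)\in\overline k^\times$. We write $a\sim b$ if $a$ and $b$ have the same leading term. The map $\lc$ is Galois equivariant. In a finite extension of $K$, every $a\sim1$ is a square, and so is every power of $t$. The natural map $\GW(k)\to\GW(K)$ is an isomorphism \cite[Theorem 4.7]{MPS}.

A \emph{rational tropical curve of degree $\Delta$} is a metric tree $\Gamma$ with $n+1$ ends and vertices of valence at least three, together with a continuous map $f\colon\Gamma\to\RR^2$. On each edge $f$ is affine with derivative in $\ZZ^2$, called the \emph{direction}. The outgoing directions at each vertex sum to zero. The directions of the ends are the primitive outer normals of $\Delta$, each repeated according to the lattice length of its side.

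We recall how such curves arise, see \cite{BPR,Tyo}. The points of $\PP^1(\Kb)$ are ends of a metric tree, the Berkovich line. The \emph{axis} of a coordinate $z$ on $\PP^1$ is the path from its zero to its pole. It is parametrized isometrically by $\log|z|$. A point $a$ branches off the axis at $\log|z(a)|$, and two points $a,a'$ lie on the same branch if and only if $z(a)\sim z(a')$.

For a map $u$ of class $\Delta$ with $n+1$ boundary points, $\trop(u)$ is the subtree $\Gamma$ spanned by these points, with $f=(\log|x|,\log|y|)$. For a monomial $\chi$, the slope of $\log|\chi|$ along an edge is minus the sum of the orders of $\chi$ at the ends beyond it. Every other point of $\PP^1(\Kb)$ retracts to a point of $\Gamma$ at which $|x|$ and $|y|$ have the same values.

\section{Tropical curves with double point conditions}\label{sec:tropical}

\subsection{Floor decomposition}

\begin{definition}\label{def:through}
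A configuration of $r$ simple and $s$ double points in $\RR^2$ is \emph{vertically stretched} if the difference $(a,b)$ of any two of them satisfies $|b|>w|a|>0$. A tropical curve \emph{passes through} it if every simple point has a preimage in $\Gamma$, and every double point has preimages $\alpha,\alpha'$, possibly equal, such that
\begin{equation}\label{eq:twice}
\text{no neighbourhood of the segment $[\alpha,\alpha']\subset\Gamma$ is mapped into a line.}
\end{equation}
\end{definition}

We fix such a configuration. A \emph{floor} of $\Gamma$ is a path between two ends all of whose edges have direction $(1,*)$. An \emph{elevator} is an edge $e$ of direction $\pm(0,m_e)$ with $m_e>0$, and $m_e$ is its \emph{weight}. Floors and elevators are called \emph{pieces}.

\begin{lemma}\label{lem:floors}
Let $\Gamma$ pass through the configuration. Then $\Gamma$ is the union of $\ell$ disjoint floors, which contain all vertices, and $n-\ell$ elevators. Each piece meets exactly one point of the configuration. Each simple point is met by exactly one piece, and each double point by exactly two.
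\end{lemma}

\begin{proof}
Assume first that $f$ contracts no edge. Let $H$ be the union of the closed non-vertical edges. The first coordinates of the directions form an integer flow from the $\ell$ left ends to the $\ell$ right ends. So $H$ is a union of $\ell$ paths running from left to right, an edge of direction $(a,b)$ lying on $|a|$ of them. In particular $H$ has $c\le\ell$ components.

Suppose that $j$ vertices lie outside $H$. Collapsing each component of $H$ gives a tree with $c+j$ vertices, so there are $c+j-1$ bounded and $n+1-2\ell$ unbounded vertical edges. At each of the $j$ vertices, join one upward edge to one downward edge. This divides the vertical edges into $n+c-2\ell$ monotone paths. Altogether we have covered $\Gamma$ by $n+c-\ell\le n$ paths, and $f$ is injective on each.

The direction of an edge is the sum of the directions of the ends beyond it, so non-vertical edges have slope at most $w$ in absolute value. Hence each path meets at most one point of the configuration. On the other hand, each double point is met by at least two paths. This is clear if $\alpha\neq\alpha'$. If $\alpha=\alpha'$, then $\alpha$ is a vertex by \eqref{eq:twice}, and one path uses only two of its edges. Since $r+2s=n$, all these inequalities are equalities. In particular $c=\ell$, so the $\ell$ paths in $H$ are disjoint floors.

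A vertex outside $H$ would lie on two vertical paths. They map to the same line, so they would be the two paths through some double point. Then $\alpha$ and $\alpha'$ would lie in one component of $\Gamma\smallsetminus H$, contradicting \eqref{eq:twice}. Thus $j=0$, and the lemma holds for $\Gamma$.

In general, collapse all contracted edges. The resulting curve still passes through the configuration, so it has the structure just found. Each of its vertices has two floor edges and one or two elevators. If there are two, they run towards the same double point and so point the same way. Hence no nonempty proper subset of the directions at a vertex sums to zero. A contracted edge would produce such a subset, so there was none.
\end{proof}

A \emph{joint} is a pair $(v,e)$ of a floor and an elevator attached to it. The pieces and joints are the nodes and edges of a tree, the \emph{incidence tree}. By Lemma~\ref{lem:floors}, a simple point has one preimage, which is not a vertex. A double point has either two preimages, neither of them a vertex, or a single preimage, which is a trivalent vertex. In the last case we say that the double point, the joint there and its elevator have \emph{type (A)}.

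The weight of an elevator is at most the length of the dual segment in the Newton subdivision of $\Delta$, hence at most the diameter of $\Delta$. So all weights are invertible in $k$.

\begin{remark}
These are the curves counted in \cite{JMPR}, where the preimages of the points carry contracted ends, the two ends over a double point being unordered. The curves which receive a multiplicity there meet each double point in a trivalent vertex, a crossing or a double edge, and have no vertex whose edges are all parallel. So they satisfy \eqref{eq:twice}. Conversely, Lemma~\ref{lem:floors} recovers their description in \cite[Lemma 3.17]{JMPR}. Condition \eqref{eq:twice} only makes explicit the exclusion of degenerate families, such as curves which pass through a double point once, in the interior of an edge.
\end{remark}

\subsection{Twin trees}

Let $\Aut(\Gamma)$ be the group of isometries of $\Gamma$ which preserve $f$. An automorphism either fixes a given piece pointwise or maps it to the other piece through the same double point. If the latter happens for some automorphism, we call the two pieces \emph{twins}.

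\begin{lemma}\label{lem:twins}
Some floor has no twin. The pieces with twins form disjoint subtrees $B_1,B_1',\dots,B_T,B_T'$ of the incidence tree, and $\Aut(\Gamma)\cong(\ZZ/2)^T$, where the $j$-th generator exchanges $B_j$ and $B_j'$ and fixes all other pieces. If a floor has a twin, so do all elevators attached to it.
\end{lemma}

\begin{proof}
Automorphisms preserve the centre of the incidence tree and never exchange a floor with an elevator, so they have a common fixed piece. If an elevator is fixed, so are the floors at its endpoints. This gives the first and last claims. The pieces without twins form a subtree. Let $B$ be a component of its complement. An automorphism which moves the first piece of $B$ carries $B$ to another component $B'$, attached at the same vertex of $\Gamma$, and $B'$ consists of the twins of the pieces of $B$. So every automorphism either exchanges $B$ and $B'$ or fixes both pointwise. Exchanging them and fixing the rest is again an automorphism.
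\end{proof}

The pairs $B_j\cup B_j'$ are the \emph{twin trees} of \cite{JMPR}.

\section{The quadratically enriched multiplicity}

For $m\ge1$ and $d\in k^\times$, define three elements of $\GW(k)$ by the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 & m\text{ odd} & m\text{ even}\\ \hline
m^{\A^1} & \gw m+\frac{m-1}2h & \frac m2h\\
\gamma(m,d) & \gw m+\frac{m-1}2\gw{2m,-2dm} & \frac m2h\\
(m,d)^{\A^1} & \gw1+\frac{m-1}2\gw{2,-2d}+\frac{m(m-1)}2h & \frac m2\gw{1,-d}+\frac{m(m-1)}2h
\end{array}
\]
If a floor $v$ or an elevator $e$ meets the $i$-th double point, we write $d_v$ or $d_e$ for $d_i$. A joint $(v,e)$ has \emph{type (I)} if $v$ and $e$ have twins. It is a \emph{root} if $e$ has a twin and $v$ does not. Let $R\subset\{1,\dots,s\}$ index the double points which are neither of type (A) nor met by twins.

\begin{definition}[{\cite[Definition 4.2]{JMPR}}]\label{def:mult}
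The multiplicity of a joint is
\[
\mult(v,e)=\begin{cases}
\gamma(m_e,d_e)&\text{for type (A)},\\
(m_e,d_e)^{\A^1}&\text{for a root},\\
(m_e,d_e)^{\A^1}\gw{d_e^{m_e}}\gw{2,2d_vd_e}&\text{for type (I)},\\
m_e^{\A^1}&\text{otherwise.}
\end{cases}
\]
The multiplicity of $\Gamma$ is
\[
\mult(\Gamma)=\prod_{(v,e)}\mult(v,e)\cdot\prod_{i\in R}\gw{2,2d_i},
\]
where the first product runs over the $\Aut(\Gamma)$-orbits of joints.
\end{definition}

In \cite{JMPR} the same factors are grouped by the vertices of the image $f(\Gamma)$. We write $\prod_{\mathrm{(A)}}$ and $\prod_{\mathrm{(I)}}$ for products over the orbits of joints of the indicated type.

\section{The quadratic weight of a parametrized curve}\label{sec:weight}

Call a boundary point \emph{diagonal} if it is a common zero or a common pole of $x$ and $y$. These points correspond to the ends of direction $\pm(1,1)$.

\begin{proposition}\label{prop:reciprocity}
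Let $L$ be an infinite perfect field of characteristic not $2$. Let $u=(x,y)\colon\PP^1_L\to S_L$ be the normalization of a nodal curve of class $\Delta$ which meets the boundary transversally in $n+1$ distinct points. Assume that $x$ has $2\ell-2$ distinct critical points $\rho$, none of them a boundary point. Then, for a general coordinate $z$ on $\PP^1_L$,
\[
\Wel(u)=\Big\langle\delta\cdot\prod_\rho\frac{dy}{dz}(\rho)\Big\rangle,
\]
where $\delta$ is the discriminant of the \'etale $L$-algebra of diagonal boundary points.
\end{proposition}

\begin{proof}
Choose $z$ so that $z=\infty$ is not a critical point of $x$, a boundary point or a preimage of a node. The functions $x$ and $y$ have degrees $\ell$ and $w$. Write $x=x_0/x_1$ and $y=y_0/y_1$ in lowest terms, put
\[
B_x(z,z')=\frac{x_0(z)x_1(z')-x_1(z)x_0(z')}{z-z'},\qquad D(z,z')=(z-z')^2,
\]
and define $B_y$ in the same way. These polynomials are symmetric. We regard them as forms of degrees $\ell-1$, $2$ and $w-1$ on $\operatorname{Sym}^2\PP^1=\PP^2$, with coordinates $(T_0:T_1:T_2)=(1:z+z':zz')$. The conic $D=T_1^2-4T_0T_2=0$ is the diagonal, and on it
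\[
B_x(z,z)=x_1(z)^2\,\frac{dx}{dz},\qquad B_y(z,z)=y_1(z)^2\,\frac{dy}{dz}.
\]
Thus the common zeros of $B_x$ and $D$ are the points $\{\rho,\rho\}$, and they are simple.

The map $(x,y)\colon\PP^1\to\PP^1\times\PP^1$ is an immersion. So the common zeros of $B_x$ and $B_y$ are the pairs of distinct points with the same image in $\PP^1\times\PP^1$. These are the pairs over the nodes of $u$, the pairs of diagonal points over $(0,0)$, and the pairs of diagonal points over $(\infty,\infty)$. In each case the two branches are transversal; for diagonal points this is because $y/x$ takes distinct values at them. So these zeros are simple as well.

The branches at a node $p=\{z,z'\}$ are defined over $\kappa(p)(z-z')$. Hence the product of $D$ over the geometric nodes represents $\Wel(u)$. The product of $D$ over the remaining common zeros represents $\delta$.

Now recall two properties of the resultant of ternary forms $G_1,G_2,G_3$ \cite[Chapter 3, \S3]{CLO}. Exchanging two of the forms multiplies it by $(-1)^{\deg G_1\deg G_2\deg G_3}$. If $G_1$ and $G_2$ have no common zero on $T_0=0$, then Poisson's formula holds:
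\[
\Res(G_1,G_2,G_3)=\Res\big(G_1|_{T_0=0},G_2|_{T_0=0}\big)^{\deg G_3}\prod_{G_1=G_2=0}G_3(1,T_1,T_2).
\]
Since $\deg D=2$, we have $\Res(B_x,B_y,D)=\Res(B_x,D,B_y)$. Apply Poisson's formula to both sides. The first factor on the left is a square because $\deg D=2$. The first factor on the right is a square because $D|_{T_0=0}=T_1^2$. Therefore
\[
\prod_{B_x=B_y=0}D\ \equiv\ \prod_\rho B_y(\rho,\rho)\ \equiv\ \prod_\rho\frac{dy}{dz}(\rho)\pmod{(L^\times)^2}.
\]
If $B_x$ or $B_y$ has degree zero, this congruence holds trivially, all three terms being squares.
\end{proof}

\section{Algebraic lifts of a floor decomposed curve}\label{sec:lifts}

\subsection{Generic point conditions}

Let $\cP$ be a configuration in the torus over $K$ which tropicalizes to our simple and double points. We write $P=(X_P,Y_P)$ for its $n$ geometric points, and $\bar P$ for the conjugate of a non-rational $P$.

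\begin{definition}\label{def:generic}
We call $\cP$ \emph{generic} if it lies in the open set of Section~\ref{sec:count}, and $\chi(P)\not\sim\chi(\bar P)$ for every conjugate pair and every monomial $\chi=x^ay^b\ne1$ with $|a|,|b|\le n$.
\end{definition}

We assume this from now on. For a curve $u$ through $\cP$, let $\tilde P\in\PP^1$ be the preimage of $P$, and let $\alpha_P$ be its retraction to $\trop(u)$.

\begin{lemma}\label{lem:tropicalize}
For every conjugate pair, $\alpha_P$ and $\alpha_{\bar P}$ satisfy \eqref{eq:twice}. In particular $\trop(u)$ passes through the tropical configuration.
\end{lemma}

\begin{proof}
Otherwise $|\chi|$ is constant near $[\alpha_P,\alpha_{\bar P}]$ for some monomial $\chi$ as in Definition~\ref{def:generic}, since the entries of all directions are bounded by $n$. Choose a coordinate $z$ with zero $\tilde P$ and with pole the preimage of $\bar P$. Then $\chi(P)/\chi(\bar P)=\prod_jz_j^{\nu_j}$, where $z_j$ runs over the boundary points and $\nu_j$ is the order of $\chi$ at $z_j$. Consider the ends of one component of $\trop(u)\smallsetminus[\alpha_P,\alpha_{\bar P}]$. Their $z_j$ have the same leading term, because the component misses the axis of $z$. Their $\nu_j$ sum to zero, because $\log|\chi|$ has slope zero where the component begins. Hence $\chi(P)\sim\chi(\bar P)$, a contradiction.
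\end{proof}

\subsection{Coordinates}

Fix a tropical curve $\Gamma$ through the configuration. Let $e^+$ and $e^-$ be the floors at the top and bottom of an elevator $e$; if $e$ is unbounded, only one of them exists. Let $\lambda_v,\lambda_v'\in\{0,1\}$ be the slopes of the left and right ends of a floor $v$. Balancing gives
\begin{equation}\label{eq:balancing}
\lambda_v'-\lambda_v=\sum_{e^+=v}m_e-\sum_{e^-=v}m_e .
\end{equation}

A \emph{curve over $\Gamma$} is a map $u=(x,y)\colon\PP^1_{\Kb}\to S_{\Kb}$ of class $\Delta$ with $n+1$ boundary points, together with an isomorphism $\trop(u)\cong\Gamma$, up to reparametrization. We attach canonical coordinates to it.

Let $0_v,\infty_v\in\PP^1$ be the left and right ends of $v$, and let $z_v$ be a coordinate with zero $0_v$ and pole $\infty_v$. Its axis is the floor $v$. Since the incidence graph is a tree, we can scale the $z_v$ so that $z_{e^+}(\infty_{e^-})=z_{e^-}(\infty_{e^+})$ for every bounded $e$, uniquely up to a common factor. Call this value $\xi_e$. Comparing divisors, we find a constant $q_e\neq0$ with
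\begin{equation}\label{eq:gluing}
(z_{e^+}-\xi_e)(z_{e^-}-\xi_e)=q_e .
\end{equation}
For an unbounded elevator $e$ on $v$, let $\xi_e$ be the value of $z_v$ at its end, and put $q_e=1$. For every $e$, define
\[
\tau_e=z_{e^+}-\xi_e=\frac{q_e}{z_{e^-}-\xi_e},
\]
using whichever expression makes sense. The elevator $e$ is a segment of the axis of $\tau_e$. We now have
\begin{equation}\label{eq:param}
x=\frac{\prod_vz_v}{\prod_{e\text{ bounded}}\xi_e},\qquad y=c\prod_vz_v^{\lambda_v}\prod_e\tau_e^{m_e}
\end{equation}
for a unique choice of the common factor and a unique constant $c$. Indeed, the divisors agree, by \eqref{eq:balancing} in the case of $y$, and the first expression is homogeneous of degree $\ell-(\ell-1)=1$ in the common factor. Finally, put
\[
\varphi_v(z)=z^{\lambda_v}\prod_{e^+=v}(z-\xi_e)^{m_e}\prod_{e^-=v}(z-\xi_e)^{-m_e}.
\]

\begin{lemma}\label{lem:chart}\leavevmode
\begin{enumerate}
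\item At the points which retract to $v$, or to the interior of an elevator attached to $v$, we have
\[
x\sim z_v,\qquad y\sim a_v\varphi_v(z_v).
\]
Here $a_v/c$ is a signed Laurent monomial, determined by $(\Gamma,v)$, in the $\xi_e$, the $q_e$, and the differences $\xi_e-\xi_{e'}$ for distinct elevators on a common floor.
\item The coordinates $(\xi,q,c)$ identify the curves over $\Gamma$ with the tuples satisfying the following conditions: $\log|\xi_e|$ is the abscissa of $e$; $\log|\xi_e^2/q_e|$ is the length of $e$ if $e$ is bounded; $|c|$ has a certain value determined by $\Gamma$; and $\xi_e\not\sim\xi_{e'}$ for distinct elevators on a common floor.
\end{enumerate}
\end{lemma}

\begin{proof}
An elevator $e$ leaves the axis of $z_v$ along the branch $z_v\sim\xi_e$. So $\xi_e\not\sim\xi_{e'}$ for distinct elevators on $v$.

(1) For $v'\ne v$, let $e(v')$ be the elevator by which one leaves $v'$ towards $v$. This is a bijection from the floors other than $v$ to the bounded elevators. At the points in question $z_{v'}\sim\xi_{e(v')}$, so $x\sim z_v$. In the formula for $y$, express each $\tau_e$ through the floor of $e$ nearest to $v$. The factors involving $z_v$ give $\varphi_v(z_v)$ times a monomial in the $q_e$. In the other factors replace $z_{v'}$ by $\xi_{e(v')}$. No leading terms cancel, and we obtain $a_v$.

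(2) For bounded $e$, the coordinate $\tau_e$ takes the values $-\xi_e,\infty$ at $0_{e^+},\infty_{e^+}$ and the values $-q_e/\xi_e,0$ at $0_{e^-},\infty_{e^-}$. So the axes of $z_{e^+}$ and $z_{e^-}$ are disjoint exactly when $|q_e|<|\xi_e|^2$, and then their distance is $\log|\xi_e^2/q_e|$. Together with (1), this shows that the conditions are necessary.

Conversely, given such a tuple, define the $z_v$ from one of them by \eqref{eq:gluing}, and define $u$ by \eqref{eq:param}. The bridges between the axes, and the rays to the points $z_v=\xi_e$ for unbounded $e$, leave each axis at the prescribed places along distinct branches. So the boundary points span a copy of $\Gamma$. The map $(\log|x|,\log|y|)$ has the right directions on the ends, hence on all edges. It therefore differs from $f$ by a translation, which vanishes by the computation in (1) and the choice of $|c|$.
\end{proof}

Let $\varphi_{v,e}$ be the value at $\xi_e$ of $\varphi_v$ with the factor of $e$ omitted. By Lemma~\ref{lem:chart}(1), over the interior of $e$ we have
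\begin{equation}\label{eq:elevator}
x\sim\xi_e,\qquad y\sim b_e\tau_e^{m_e},
\end{equation}
where
\begin{equation}\label{eq:relations}
b_e\sim a_{e^+}\varphi_{e^+,e},\qquad b_e\,q_e^{m_e}\sim a_{e^-}\varphi_{e^-,e}
\end{equation}
whenever the floor concerned exists. To be definite, we define $b_e$ by equality in the first of these relations which applies.

\subsection{Solving the point conditions}

A \emph{matching} assigns to each geometric point $P$ of $\cP$ a point $\alpha_P\in\Gamma$ over $\trop(P)$, in such a way that all preimages are used. By Lemma~\ref{lem:tropicalize}, every curve over $\Gamma$ which passes through $\cP$ determines a matching.

Let $\zeta_P$ be the value at $\tilde P$ of $z_v$ if $\alpha_P$ lies on the floor $v$, and of $\tau_e$ if $\alpha_P$ is interior to the elevator $e$. A point $\tilde P$ retracts to a prescribed $\alpha_P$ if and only if $|\zeta_P|$ has the appropriate value and, in type (A), $\zeta_P\not\sim\xi_e$.

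\begin{proposition}\label{prop:lifts}
Taking leading coefficients identifies the curves over $\Gamma$ through $\cP$ with a given matching with the following choices.
\begin{enumerate}
\item For each elevator $e$ of type (A), with points $P,\bar P$, a value $\lc(\xi_e)$ in the $m_e$-element set
\[
Z_e=\Big\{\xi\in\overline k:\Big(\frac{X-\xi}{\bar X-\xi}\Big)^{m_e}=\kappa_e\Big\}.
\]
Here $X=\lc(X_P)\neq\bar X$, and $\kappa_e\in k(\sqrt{d_e})$ has norm one and depends only on $\Gamma$ and $P$.
\item For each bounded elevator $e$, an $m_e$-th root $\lc(q_e)$ of a nonzero constant.
\item For each $\alpha_P$ interior to a bounded elevator $e$, an $m_e$-th root $\lc(\zeta_P)$ of a nonzero constant.
\end{enumerate}
The constants in (2) and (3) depend only on the matching and the choices in (1).
\end{proposition}

\begin{proof}
We must solve the $2n$ equations $u(\tilde P)=P$ in the $(n-\ell)+(\ell-1)+1+n=2n$ unknowns $\xi,q,c,\zeta$, subject to the conditions above. Divide each unknown and each equation by the power of $t$ prescribed by $\Gamma$. The coordinates of $u(\tilde P)$ are computed from the unknowns by \eqref{eq:gluing} and \eqref{eq:param}, using products, quotients, and sums in which the leading terms do not cancel. So after rescaling they are quotients of polynomials over the valuation ring, with denominators that are units on our domain. By Hensel's lemma, it suffices to solve the reduced system and to check that its solutions are simple.

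By Lemma~\ref{lem:chart}(1) and \eqref{eq:elevator}, the reduced system is
\begin{align}
\zeta_P&\sim X_P, & a_v\varphi_v(\zeta_P)&\sim Y_P &&\text{if $\alpha_P$ lies on $v$},\label{eq:onfloor}\\
\xi_e&\sim X_P, & b_e\zeta_P^{m_e}&\sim Y_P &&\text{if $\alpha_P$ is interior to $e$}.\label{eq:onelevator}
\end{align}
Given $\xi$ and $q$, the relations \eqref{eq:relations} determine the leading terms of all $a_v$ and $b_e$ from any one of them, and that one is a fixed nonzero multiple of $c$. So we may replace the unknown $c$ by the $a_v$ and $b_e$, subject to \eqref{eq:relations}.

The left hand equations give $\zeta_P$ on the floors, and $\xi_e$ for every $e$ not of type (A). The conditions $\xi_e\not\sim\xi_{e'}$ hold, because two elevators with the same abscissa pass through conjugate points and $X_P\not\sim X_{\bar P}$.

Let $(v,e)$ be a joint of type (A), and let $j$ and $j\pm m_e$ be the slopes of $v$ just left and right of it. All other elevators $e'$ on $v$ have $|\xi_{e'}|\ne|X_P|$. So $\varphi_v(X_P)\sim CX_P^{\,j}(X_P-\xi_e)^{\pm m_e}$, with the same $C$ for $P$ and $\bar P$. Dividing the two right hand equations \eqref{eq:onfloor} gives
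\[
\Big(\frac{X_P-\xi_e}{X_{\bar P}-\xi_e}\Big)^{\pm m_e}\sim\frac{Y_PX_P^{-j}}{Y_{\bar P}X_{\bar P}^{-j}} .
\]
This is the equation in (1). It has $m_e$ simple solutions $\lc(\xi_e)\in\PP^1(\overline k)$, none equal to $X$ or $\bar X$. The values $\infty$ and $0$ are excluded by Definition~\ref{def:generic}, applied to $yx^{-j}$ and $yx^{-j\mp m_e}$. So all solutions are admissible.

Now \eqref{eq:onfloor} determines every $a_v$. Next, \eqref{eq:relations} determines every $b_e$, and $q_e^{m_e}$ for bounded $e$. Finally \eqref{eq:onelevator} determines $\zeta_P^{m_e}$ on the elevators, where $m_e=1$ if $e$ is unbounded. Each equation has been used once, to solve for one new unknown. Since the $m_e$ are invertible in $k$, all solutions of this triangular system are simple.
\end{proof}

\subsection{The quadratic weight of a lift}

\begin{proposition}\label{prop:weight}
Let $u$ be a curve over $\Gamma$ through $\cP$. Then
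\[
\Wel(u)=\Big\langle\prod_{\mathrm{(I)}}d_v^{m_e}\cdot\prod_{e\text{ bounded}}(-q_e)^{m_e-1}\Big\rangle\in\GW(\kappa(u)).
\]
\end{proposition}

\begin{proof}
Put $L=\kappa(u)$. The group $\Gal(\Kb/L)$ preserves absolute values, so it acts on $\Gamma$ by automorphisms. It permutes the canonical quantities $z_v,\tau_e,q_e,b_e$ accordingly. The left end of a floor without twin is an $L$-point of the source, which is therefore $\PP^1_L$.

We first find the critical points of $x$. Let $e$ be a bounded elevator. Consider the points with $|\tau_e|^2=|q_e|$, which retract to its midpoint. By \eqref{eq:param}, $d\log x=\sum_vd\log z_v$. Suppose $e'\ne e$ joins $v$ and $v'$, with $v$ nearer to $e$. Then $|z_v-\xi_{e'}|=\max(|z_v|,|\xi_{e'}|)$ and $|z_{v'}|=|\xi_{e'}|$, so \eqref{eq:gluing} gives
\[
\Big|\frac{d\log z_{v'}}{d\log z_v}\Big|=\frac{|q_{e'}|\,|z_v|}{|z_{v'}|\,|z_v-\xi_{e'}|^2}\le\frac{|q_{e'}|}{|\xi_{e'}|^2}<1 .
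\]
Hence only $z_{e^+}=\xi_e+\tau_e$ and $z_{e^-}=\xi_e+q_e/\tau_e$ contribute to leading order. As a function of $\theta=\tau_e/\sqrt{q_e}$, the derivative $\xi_e\,d\log x/d\tau_e$ has no pole on $|\theta|=1$ and reduces to $1-\theta^{-2}$. By Hensel's lemma, $x$ has two critical points $\rho_e,\rho_e'$ with $\tau_e\sim\pm\sqrt{q_e}$. There are $\ell-1$ bounded elevators, so we have found all $2\ell-2$ critical points, and Proposition~\ref{prop:reciprocity} applies.

By \eqref{eq:elevator}, the function $y/(b_e\tau_e^{m_e})$ of $\theta$ reduces to $1$, so its derivative reduces to $0$. As $m_e$ is invertible in $k$, we get $dy/d\tau_e\sim m_eb_e\tau_e^{m_e-1}$ at $\rho_e$ and $\rho_e'$. Let $z$ be a general coordinate over $L$. Since $\tau_e$ is a M\"obius function of $z$, the product of its derivatives at two points is the square of its difference quotient. Therefore
\[
\frac{dy}{dz}(\rho_e)\,\frac{dy}{dz}(\rho_e')\sim(-q_e)^{m_e-1}\eta_e^2,\qquad\text{where}\quad\eta_e=m_eb_e\,\frac{\tau_e(\rho_e)-\tau_e(\rho_e')}{z(\rho_e)-z(\rho_e')}.
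\]
The products $\prod_e\eta_e$ and $\prod_e(-q_e)^{m_e-1}$ are Galois invariant, so they lie in $L$. Elements of $L$ with leading term $1$ are squares. Hence $\prod_\rho\frac{dy}{dz}(\rho)\equiv\prod_e(-q_e)^{m_e-1}$ modulo $(L^\times)^2$.

It remains to compute $\delta$. The ends of a floor without twin are defined over $L$. Twin floors through $P,\bar P$ are exchanged by exactly those Galois elements which exchange $P$ and $\bar P$. So each pair of corresponding diagonal ends on $v$ and its twin contributes $d_v$ to $\delta$. There are $\lambda_v+\lambda_v'$ such pairs. By \eqref{eq:balancing}, this number has the parity of the sum of $m_e$ over the joints on $v$, all of which have type (I). Thus $\delta\equiv\prod_{\mathrm{(I)}}d_v^{m_e}$.
\end{proof}

\section{Contributions from elevators}\label{sec:elevators}

In this section $F$ is a finite extension of $k$, the integer $m\geq 1$ is invertible in $k$, and $d\in k$ is a non-square.

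\begin{lemma}\label{lem:single}
Let $c,c'\in F^\times$. The trace of $\gw{(-q)^{m-1}}$ over the Galois set $\{q^m=c\}$ is $m^{\A^1}$. Its trace over $\{q^m=c,\ \zeta^m=c'\}$ is $(m^{\A^1})^2$.
\end{lemma}

\begin{proof}
We have $\tr(q^j)=0$ for $0<|j|<m$. If $m$ is odd, the weight is a square, and the basis $q^j$, $|j|\le\frac{m-1}2$, exhibits the form as $\gw m+\frac{m-1}2h$. The same applies to $\zeta$. If $m$ is even, the weight is $-q$ up to squares, and $1,q,\dots,q^{m/2-1}$ span a totally isotropic subspace of half the dimension. So the form is $\frac m2h$, and the factor coming from $\zeta$ matters only through its rank $m$.
\end{proof}

\begin{lemma}\label{lem:twin}
Let $F'=F\otimes_kk(\sqrt d)$ and $c,c'\in F'^\times$. Let $Z$ be the Weil restriction to $F$ of $\{q^m=c,\ \zeta^m=c'\}$, with points $(q,\zeta,\bar q,\bar\zeta)$. Then
\[
\Tr_Z\gw{(q\bar q)^{m-1}}=\big((m,d)^{\A^1}\big)^2 .
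\]
\end{lemma}

\begin{proof}
For a form $\phi$ on a free $F'$-module $V$, let $\bar\phi$ on $\bar V$ be its conjugate. The norm $N(\phi)$ is the restriction of $\phi\otimes\bar\phi$ to the $F$-subspace of $V\otimes_{F'}\bar V$ fixed by the semilinear exchange of the factors. It depends only on the isometry class of $\phi$, and it respects tensor products.

The algebra of $Z$ is this fixed subspace for $V=F'[q,\zeta]/(q^m-c,\zeta^m-c')$. By Lemma~\ref{lem:single} and Witt cancellation, our form is therefore $N\big((m^{\A^1})^2\big)=N(m^{\A^1})^2$.

If $\phi=\gw{c_1,\dots,c_m}$ in a basis $v_i$, with $c_i\in F$, then the fixed subspace has the orthogonal basis
\[
v_i\otimes v_i,\qquad v_i\otimes v_j+v_j\otimes v_i,\qquad\sqrt d\,(v_i\otimes v_j-v_j\otimes v_i)\qquad(i<j).
\]
So $N(\phi)=m\gw1+\gw{2,2d}\sum_{i<j}\gw{c_ic_j}$. For $\phi=m^{\A^1}$, the last sum is $\lfloor m/2\rfloor\gw{-1}$ modulo $h$. Using $\gw{1,1}=\gw{2,2}$, we obtain
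\[
N(m^{\A^1})\equiv\big(m-2\lfloor m/2\rfloor\big)\gw1+\lfloor m/2\rfloor\gw{2,-2d}\equiv\gw{2^{m-1}}(m,d)^{\A^1}\pmod h .
\]
The outer terms both have rank $m^2$, so they are equal. Squaring gives the claim.
\end{proof}

\begin{lemma}\label{lem:typeA}
If $e$ has type (A) and odd weight, then $\Tr_{Z_e}\gw1=\gamma(m_e,d_e)$.
\end{lemma}

\begin{proof}
This is the computation of \cite[Lemma 6.4]{JMPR}. Write $m=m_e$, $d=d_e$ and $\mu=(X-\xi)/(\bar X-\xi)$. Conjugation inverts $\mu$, so the $m$ functions
\[
1,\qquad\mu^j+\mu^{-j},\qquad\sqrt d\,(\mu^j-\mu^{-j})\qquad\big(1\le j\le\tfrac{m-1}2\big)
\]
on $Z_e$ are equivariant. Since $\sum_{Z_e}\mu^j=0$ for $0<|j|<m$, they are orthogonal, and the trace form takes the values $m$, $2m$ and $-2dm$ on them.
\end{proof}

\section{The correspondence theorem}\label{sec:correspondence}

The following example shows how the factor of a twin tree arises.

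\begin{example}
Suppose two elevators of weight one rise from a common floor through the first double point. Suppose they end on twin floors through the second double point, which carry no other elevator. Up to automorphism there are two ways to match these four pieces with the four geometric points, and they are conjugate over $k$ with field of definition $k(\sqrt{d_1d_2})$, or both rational if $d_1d_2$ is a square. Each of the two floors has one diagonal end, which gives the weight $\gw{d_2}$. So the twin tree contributes $\gw{d_2}\gw{2,2d_1d_2}=\gw{2d_1,2d_2}$, in agreement with Definition~\ref{def:mult}.
\end{example}

\begin{theorem}[Correspondence theorem, cf.\ {\cite[Theorem 9.2]{JMPR}}]\label{thm:correspondence}
In Setting~\ref{setting}, let $\cP$ be a generic configuration over $K$ whose tropicalization is vertically stretched. Let $\Gamma$ be a rational tropical curve of degree $\Delta$ through $\trop(\cP)$. Then
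\[
\sum_{\substack{u\text{ through }\cP\\ \trop(u)\cong\Gamma}}\Tr_{\kappa(u)/K}\Wel(u)=\mult(\Gamma)\quad\text{in }\GW(K)\cong\GW(k),
\]
where the sum runs over Galois orbits.
\end{theorem}

\begin{proof}
Let $Z$ be the set of curves over $\Kb$ through $\cP$ whose tropicalization is isomorphic to $\Gamma$. Let $M$ be the set of matchings modulo $\Aut(\Gamma)$. By Lemma~\ref{lem:twins}, $\Aut(\Gamma)$ acts freely on the matchings. So the elements of $Z$ with a given class in $M$ correspond bijectively to the curves over $\Gamma$ through $\cP$ with a chosen matching in that class. These are listed in Proposition~\ref{prop:lifts}.

All our coordinates are canonical, so conjugating a curve conjugates its coordinates. A curve is determined by its matching and their leading coefficients. Hence the Galois action on $Z$ factors through $\Gal(\overline k/k)$. By Proposition~\ref{prop:weight}, the sum to be computed is the image of
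\begin{equation}\label{eq:total}
\prod_{\mathrm{(I)}}\gw{d_v^{m_e}}\cdot\Tr_Z\gw\omega\in\GW(k),\qquad\omega=\prod_{e\text{ bounded}}\big(-\lc(q_e)\big)^{m_e-1}.
\end{equation}
We apply \eqref{eq:fibres} to the equivariant map $Z\to M\times\prod_{\mathrm{(A)}}Z_e$.

\emph{The fibres.} Consider a point of the base with field of definition $F$. By Proposition~\ref{prop:lifts}, its fibre is a product of Galois sets over $F$, one for each $\Aut(\Gamma)$-orbit of bounded elevators, and $\omega$ factors accordingly.

If $e$ has no twin, its coordinates do not depend on the isomorphism $\trop(u)\cong\Gamma$. So the constants in Proposition~\ref{prop:lifts} are Galois invariant and lie in $F$. By Lemma~\ref{lem:single}, the elevator contributes $m_e^{\A^1}$ if it has type (A), and $(m_e^{\A^1})^2$ otherwise.

For a pair of twins, label the two elevators by the points $P,\bar P$ matched with them. With this labelling their coordinates are again independent of the isomorphism. A Galois element conjugates them, and exchanges the labels exactly when it exchanges $P$ and $\bar P$. So the constants define elements of $F\otimes_kk(\sqrt{d_e})$, and the factor is the Weil restriction of Lemma~\ref{lem:twin}. It contributes $((m_e,d_e)^{\A^1})^2$.

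A bounded elevator has two joints. An unbounded one has weight one, and $1^{\A^1}=(1,d)^{\A^1}=\gw1$. So every fibre has the same trace $\phi\in\GW(k)$, namely the product of all factors $m_e^{\A^1}$ and $(m_e,d_e)^{\A^1}$ in Definition~\ref{def:mult}.

\emph{The sets $Z_e$.} If $m_e$ is odd, $Z_e$ contributes $\gamma(m_e,d_e)$ by Lemma~\ref{lem:typeA}. If $m_e$ is even, then $e$ is bounded and $\phi$ is a multiple of $h$. Only the rank $m_e$ of $\Tr_{Z_e}\gw1$ then matters, so we may again replace it by $\gamma(m_e,d_e)$.

\emph{The set $M$.} A matching amounts to the following: for each double point not of type (A), it assigns the two square roots of $d_i$ to the two pieces through that point. Write $\iota_v$ and $\iota_e$ for the assigned roots. The automorphism exchanging $B_j$ and $B_j'$ changes the signs of all roots on $B_j$ at once. Since $B_j$ is a tree, the roots on $B_j$ up to a common sign correspond bijectively to the products $\iota_v\iota_e=\pm\sqrt{d_vd_e}$ along its edges. As $j$ varies, these edges represent the orbits of joints of type (I). Hence, as a Galois set,
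\[
M\cong\prod_{i\in R}\{\pm\sqrt{d_i}\}\times\prod_{\mathrm{(I)}}\{\pm\sqrt{d_vd_e}\}.
\]

Altogether, \eqref{eq:total} equals
\[
\phi\cdot\prod_{\mathrm{(A)}}\gamma(m_e,d_e)\cdot\prod_{\mathrm{(I)}}\gw{d_v^{m_e}}\gw{2,2d_vd_e}\cdot\prod_{i\in R}\gw{2,2d_i}.
\]
Since $\gw{d_v}\gw{2,2d_vd_e}=\gw{d_e}\gw{2,2d_vd_e}$, this is $\mult(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k$ is finite, replace it by the union of its extensions of degree $3^j$, $j\geq 0$. The $d_i$ remain non-squares, both sides are compatible with this extension, and the map on $\GW$ is injective by Springer's theorem on extensions of odd degree. So we may assume that $k$ is infinite. If the tropical points have irrational coordinates, we use Hahn series with real exponents in place of Puiseux series; the facts in Section~\ref{sec:puiseux} hold for them as well.

The condition on monomials in Definition~\ref{def:generic} is a nonempty Zariski open condition on the leading coefficients, so it can be satisfied over $k$. The configurations with given leading terms are Zariski dense. Hence there is a generic $\cP$ over the given tropical points. By Lemma~\ref{lem:tropicalize}, every curve through $\cP$ tropicalizes to a curve through these points. Now sum Theorem~\ref{thm:correspondence} over all $\Gamma$ and apply Theorem~\ref{thm:KLSW}.
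\end{proof}

\begin{thebibliography}{KLSW2}

\bibitem[Bac]{Bac} T.~Bachmann, \emph{Some remarks on units in Grothendieck--Witt rings}, J. Algebra \textbf{499} (2018).

\bibitem[BPR]{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. \textbf{605} (2013).

\bibitem[Blo]{Blo} T.~Blomme, \emph{Computation of refined toric invariants II}, arXiv:2007.02275.

\bibitem[BM]{BM} E.~Brugall\'e and G.~Mikhalkin, \emph{Floor decompositions of tropical curves: the planar case}, Proceedings of G\"okova Geometry-Topology Conference 2008.

\bibitem[BRW]{BRW} E.~Brugall\'e, J.~Rau and K.~Wickelgren, \emph{Welschinger--Witt invariants}, arXiv:2509.04172.

\bibitem[BW]{BW} E.~Brugall\'e and K.~Wickelgren, \emph{A quadratic Abramovich--Bertram formula}, arXiv:2506.17854.

\bibitem[BD]{BD} L.~Bus\'e and C.~D'Andrea, \emph{Singular factors of rational plane curves}, arXiv:0912.2723.

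\bibitem[CLO]{CLO} D.~Cox, J.~Little and D.~O'Shea, \emph{Using algebraic geometry}, 2nd ed., Graduate Texts in Mathematics 185, Springer, 2005.

\bibitem[GRY]{GRY} J.~Gutierrez, R.~Rubio and J.-T.~Yu, \emph{D-resultant for rational functions}, Proc. Amer. Math. Soc. \textbf{130} (2002).

\bibitem[JMPR]{JMPR} A.~Jaramillo Puentes, H.~Markwig, S.~Pauli and F.~R\"ohrle, \emph{Quadratically enriched plane curve counting via tropical geometry}, arXiv preprint, February 2025.

\bibitem[JP]{JP} A.~Jaramillo Puentes and S.~Pauli, \emph{A quadratically enriched correspondence theorem}, arXiv:2309.11706.

\bibitem[KLSW1]{KLSW1} J.~L.~Kass, M.~Levine, J.~P.~Solomon and K.~Wickelgren, \emph{A quadratically enriched count of rational curves}, arXiv:2307.01936.

\bibitem[KLSW2]{KLSW2} J.~L.~Kass, M.~Levine, J.~P.~Solomon and K.~Wickelgren, \emph{A relative orientation for the moduli space of stable maps to a del Pezzo surface}, arXiv preprint, 2023.

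\bibitem[Lev]{Lev} M.~Levine, \emph{Toward an algebraic theory of Welschinger invariants}, arXiv:1808.02238.

\bibitem[MPS]{MPS} H.~Markwig, S.~Payne and K.~Shaw, \emph{Bitangents to plane quartics via tropical geometry: rationality, $\A^1$-enumeration, and real signed count}, Res. Math. Sci. \textbf{10} (2023).

\bibitem[Mik]{Mik} G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\RR^2$}, J. Amer. Math. Soc. \textbf{18} (2005).

\bibitem[Shu]{Shu} E.~Shustin, \emph{A tropical calculation of the Welschinger invariants of real toric Del Pezzo surfaces}, J. Algebraic Geom. \textbf{15} (2006).

\bibitem[Tyo]{Tyo} I.~Tyomkin, \emph{Enumeration of rational curves with cross-ratio constraints}, Adv. Math. \textbf{305} (2017).

\bibitem[Wel]{Wel} J.-Y.~Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. \textbf{162} (2005).

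\end{thebibliography}

\end{document}
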